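\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hst}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abe}{\mathfrak{a}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

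\begin{document}

\title[On the Kawazumi--Vespa morphism]{On the Kawazumi--Vespa morphism of wheeled PROPs: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawazumi and Vespa constructed a morphism of wheeled PROPs $\phi:\E\to\Hst$ from $\Ext$-groups of functors on free groups to the stable cohomology of $\Aut(F_n)$ with bivariant coefficients. Its image is generated by Kawazumi's class $h_1$. We give a short, self-contained proof of this theorem, including the injectivity of $\phi$. The morphism is defined by a closed formula, and the required $\Ext$-groups are read off from the Eilenberg--Zilber theorem. The wheeled structure of $\E$ and its presentation follow as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero, $A_n=\Aut(\Z^{*n})$ the automorphism group of the free group of rank $n$, and $V_n=H_1(\Z^{*n};\kk)$. Our subject is the cohomology
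$$\Hst_n(q,l)=H^*(A_n;\Hom(V_n^{\otimes l},V_n^{\otimes q}))$$
and its stable version $\Hst(q,l)=\lim_n\Hst_n(q,l)$. Kawazumi \cite{Kaw} found a class $h_1\in\Hst(2,1)$ of degree one, which has a contraction $\bar h_1\in\Hst(1,0)$. Kawazumi and Vespa \cite{KV} observed that cup products and partial traces make $\Hst$ a wheeled PROP. We write $\K$ for the wheeled subPROP generated by $h_1$.

Stable contractions require a convention, because the trace of the identity of $V_n$ depends on $n$. Any value $t\in\kk$ can be assigned to this trace (Proposition \ref{H}), and all our statements hold for every $t$. The wheeled structure used on $\Ext$-groups in \cite{KV} corresponds to $t=0$.

Let $\F(\gr;\kk)$ be the category of functors from finitely generated free groups to vector spaces, and let $\abe=H_1(-;\kk)$. Motivated by a conjecture of Djament \cite{Dja}, Kawazumi and Vespa introduced the PROP
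$$\E(q,l)=\bigoplus_{j\geq0}\Ext^{*-j}_{\F(\gr;\kk)}(\abe^{\otimes l}\otimes\Lambda^j\abe,\abe^{\otimes q}).$$
It contains two classes of degree one, $\mu\in\E(2,1)$ and $\bar\mu\in\E(1,0)$. From such a pair one forms a \emph{monomial} for each partition of $\{1,\dots,q\}$ with $l$ labelled blocks (Definition \ref{monomial}). We make one computation on each side.

\begin{PROP}[Proposition \ref{independent}]
The monomials in $h_1$ and $\bar h_1$ are linearly independent in $\Hst_n(q,l)$ for $n\geq 2q$.
\end{PROP}

\begin{PROP}[Proposition \ref{span}]
The monomials in $\mu$ and $\bar\mu$ span $\E(q,l)$.
\end{PROP}

These lead to the main theorem of \cite{KV}, in the following form.

\begin{THM}[Theorem \ref{main}]
The PROP $\E$ has a unique wheeled structure in which $\mu$ contracts to $\bar\mu$ and the identity contracts to $t$. Evaluating an extension on $\Z^{*n}$ and inserting $\bar h_1^{\otimes j}$ in the factor $\Lambda^j\abe$ defines an injective morphism of wheeled PROPs
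$$\phi:\E\to\Hst.$$
It sends $\mu$ to $h_1$, and its image is $\K$.
\end{THM}

In \cite{KV} the morphism is defined on generators, so a presentation of $\E$ has to come first. That presentation uses Vespa's calculation of the $\Ext$-groups with their products and signed symmetric group actions \cite{Ves}, a chain-level calculation of Yoneda products, and the comparison of an explicit wheeled operad with a wheeled completion. The relations in $\Hst$ are then supplied by Kawazumi's results \cite{Kaw}, and the structure of $\Hst$ is set up using homological stability \cite{RWW}.

We use none of these ingredients. The formula for $\phi$ is visibly compatible with both compositions. After that, only spanning and linear independence are at issue, so the signs in products and contractions of monomials never have to be determined. The proof relies only on textbook homological algebra, chiefly the K\"unneth and Eilenberg--Zilber theorems.

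Several ideas come from earlier work. For $l=0$, the comparison by evaluation and products goes back to Djament \cite[Section 3]{Dja}, who also recognized $h_1$ as the evaluation of an extension of functors. The basis in Proposition \ref{E0} is due to Vespa \cite{Ves}, who used the bar resolution of \cite{JP}; other approaches are those of Powell \cite{Pow} and Arone \cite{Aro}. Our argument for it is an elementary counterpart of Arone's use of the chains on powers of a space. It also parallels Kawazumi's description of his classes through powers of a tautological cocycle \cite[Section 4]{Kaw}. The commuting automorphisms of Section \ref{classes} are those of Katada's abelian cycles \cite[Section 3]{Kat}. Labelled partitions were used in this setting by Lindell \cite{Lin,Lin2}.

\medskip
\noindent\textbf{Notation.} We put $\mathbf q=\{1,\dots,q\}$. The basis of $\Z^{*n}$ is $x_1,\dots,x_n$. The class of $g\in G$ in $\abe(G)$ is $[g]$, and $e_k=[x_k]$, with dual basis $e_k^*$. Degrees are cohomological, limits are taken degreewise, and the Koszul sign rule applies throughout.

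\part{Recollections}

\section{Wheeled PROPs and monomials}

All PROPs are graded and $\kk$-linear. To match the coefficients $\Hom(V_n^{\otimes l},V_n^{\otimes q})$, we picture $y\in\C(q,l)$ as a map from $l$ tensor factors to $q$ tensor factors. Thus the vertical composite with $y'\in\C(l,k)$ is written $yy'\in\C(q,k)$; in \cite{KV} it is written in the opposite order. Horizontal composition is $\otimes$, and $1\in\C(1,1)$ is the identity.

A wheeled PROP \cite{MMS} also has contractions $\xi^i_k:\C(q,l)\to\C(q-1,l-1)$, for $i\in\mathbf q$ and $k\in\mathbf l$, which obey the rules of partial traces. They are equivariant, they commute with each other and with horizontal composition, and a vertical composite is an iterated contraction of a horizontal one. We say that $\C$ has \emph{dimension} $t\in\kk$ if $\xi^1_1(1)=t$.

Let $\Pi(q,l)$ be the set of partitions of $\mathbf q$ into non-empty blocks, in which $l$ distinct blocks carry the labels $1,\dots,l$ and any others are unlabelled.

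\begin{defn}\label{monomial}
Let $m\in\C(2,1)$ and $\bar m\in\C(1,0)$ be elements of degree one in a PROP. Put $m^{(1)}=1$ and $m^{(r+1)}=(m^{(r)}\otimes1)m$. Given $P\in\Pi(q,l)$, let $B_1,\dots,B_l$ be its labelled blocks and $B_{l+1},\dots,B_{l+j}$ the others, ordered by their minima. The \emph{monomial} associated to $P$ is
$$m_P=\sigma_P\,\big(m^{(|B_1|)}\otimes\dots\otimes m^{(|B_{l+j}|)}\big)\big(1^{\otimes l}\otimes\bar m^{\otimes j}\big)\in\C(q,l),$$
where the permutation $\sigma_P$ moves the factors produced by the $s$-th term to the positions in $B_s$, keeping their order.
\end{defn}

With $\sigma$ the transposition of two factors, consider the relations
\begin{equation}\label{R}
\sigma m=-m,\qquad (m\otimes1)m=-(1\otimes m)m.
\end{equation}
When they hold, a composite of copies of $m$ along any binary tree with $r$ numbered leaves equals $\pm m^{(r)}$, since two such trees differ by exchanges and rebracketings. The orders chosen in Definition \ref{monomial} then affect only the sign of $m_P$.

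\begin{lm}\label{U}
Let $\U_t$ be the wheeled PROP presented by one generator $m\in\U_t(2,1)$ of degree one, the relations \eqref{R}, and $\xi^1_1(1)=t$. Then $\U_t$ is spanned by the monomials in $m$ and $\bar m=\xi^1_1(m)$.
\end{lm}

\begin{proof}
The span of the monomials contains $m$ and the identities, and is closed under permutations and $\otimes$. It suffices to show that it contains each $\xi^i_k(m_P)$. Let $B$ be the block containing $i$.

If $B\neq B_k$, the contraction grafts the tree of $B_k$ onto the leaf $i$ of the tree of $B$. Up to sign this gives a monomial, with the merged block $(B\setminus\{i\})\cup B_k$.

If $B=B_k$ has $r\geq2$ elements, write its tree as $\pm(1\otimes m^{(r-1)})m$ with $i$ as the first leaf. This contracts to $\pm m^{(r-1)}\bar m$, so $B\setminus\{i\}$ becomes an unlabelled block.

If $B=B_k=\{i\}$, the contraction deletes this block and multiplies by $t$.
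\end{proof}

\part{Stable cohomology of $\Aut(\Z^{*n})$}

\section{The wheeled PROP $\Hst$}

This section only serves to make the target of $\phi$ precise. Composition, tensor product and partial trace of linear maps are $A_n$-equivariant. With the cup product, they make $\Hst_n$ a wheeled PROP of dimension $n$. Under the standard identification
$$\Hst_n(q,l)=\Ext^*_{\kk A_n}(V_n^{\otimes l},V_n^{\otimes q}),$$
the two compositions are the Yoneda product and the tensor product.

For $N\geq n$, let $\iota:V_n\to V_N$ and $p:V_N\to V_n$ be the inclusion and the projection. The limit defining $\Hst$ is taken along the maps
$$\alpha_{N,n}:\Hst_N(q,l)\to\Hst_n(q,l),\qquad y\mapsto p^{\otimes q}\,(y|_{A_n})\,\iota^{\otimes l}.$$

\begin{prop}\label{H}
The limit $\Hst$ is a subPROP of $\prod_n\Hst_n$. For $y=(y_n)\in\Hst(q,l)$ and fixed $n$, the class $\alpha_{N,n}(\xi^i_ky_N)$ is an affine function of $N\geq n$. For any $t\in\kk$, evaluating these functions at $N=t$ makes $\Hst$ a wheeled PROP of dimension $t$. When $t=n$, the projection $\Hst\to\Hst_n$ preserves contractions.
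\end{prop}

\begin{proof}
The automorphisms of $\langle x_{n+1},\dots,x_N\rangle$ centralize $A_n$ in $A_N$. As conjugation acts trivially on group cohomology, their action on the coefficients fixes $y_N|_{A_n}$. We use this invariance twice.

Fix a non-empty $S\subset\mathbf l$. For $v\in\kk e_{n+1}\oplus\kk e_{n+2}$, let $f(v)$ be the class obtained from $p^{\otimes q}(y_{n+2}|_{A_n})$ by putting $v$ in the source factors indexed by $S$ and restricting the others to $V_n$. By invariance, the polynomial $c\mapsto f(ce_{n+1}+e_{n+2})$ is constant on $\Z$. Hence its coefficient of $c^{|S|}$, which is $f(e_{n+1})$, is zero. As $S$ is arbitrary,
$$p^{\otimes q}(y_{n+1}|_{A_n})=y_n\,p^{\otimes l}.$$
It follows that $\Hst$ is closed under vertical composition. It is clearly closed under $\otimes$ and contains the permutations.

Next expand the partial trace in the basis $e_1,\dots,e_N$. By invariance, the terms of index greater than $n$ all contribute the same class $\partial_ny$, which can be computed from $y_{n+1}$. So
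\begin{equation}\label{affine}
\alpha_{N,n}(\xi^i_ky_N)=\xi^i_ky_n+(N-n)\,\partial_ny.
\end{equation}
These affine functions are compatible with $\alpha_{n+1,n}$ at all large integers $N$, hence at $N=t$. They therefore define contractions on $\Hst$, and the last assertion is clear from \eqref{affine}. Finally, the $n$-th component of any axiom of wheeled PROPs is a polynomial identity in $t$. It holds at every integer $t=N\geq n$, because it holds in $\Hst_N$. So it holds for all $t$.
\end{proof}

From now on we fix $t\in\kk$ and give $\Hst$ these contractions.

\section{Cohomological classes}\label{classes}

Let $I(G)$ be the augmentation ideal of $\kk G$. There is an exact sequence in $\F(\gr;\kk)$
\begin{equation}\label{Passi}
0\to\abe^{\otimes2}\to I/I^3\to\abe\to0,
\end{equation}
with maps $[g]\otimes[g']\mapsto(g-1)(g'-1)$ and $g-1\mapsto[g]$. Indeed $I/I^2=\abe$, and on $\Z^{*n}$ the quadratic part $\theta_2$ of the Magnus expansion $x_k\mapsto1+e_k$ is a linear retraction of the first map. This retraction yields a cocycle $\tau:A_n\to\Hom(V_n,V_n^{\otimes2})$ for the resulting extension of $A_n$-modules:
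\begin{equation}\label{tau}
\tau(\gamma)[g]=\theta_2(g)-\gamma\,\theta_2(\gamma^{-1}g).
\end{equation}
This is the first Johnson map \cite[(2.8)]{Kaw}, and $h_1$ is by definition its class.

For $\gamma\in A_n\subset A_N$, the tensor $\tau(\gamma)e_k$ is independent of $N$ if $k\leq n$, and is zero if $k>n$. Thus $h_1\in\Hst(2,1)$ and $\partial_nh_1=0$. Whatever the value of $t$, the class $\bar h_1=\xi^1_1(h_1)\in\Hst(1,0)$ is therefore given in each rank by the ordinary partial trace. We denote by $h_P$ the monomials in $h_1$ and $\bar h_1$.

\begin{prop}\label{independent}
For $n\geq2q$, the classes $h_P$, $P\in\Pi(q,l)$, are linearly independent in $\Hst_n(q,l)$.
\end{prop}

\begin{proof}
Suppose that $\sum\lambda_Ph_P=0$ is a non-trivial relation. Among the $P$ with $\lambda_P\neq0$, choose one with the most blocks, and let $\pi$ be its underlying partition. Enlarge each block of $\pi$ by one element of $\{q+1,\dots,n\}$, using a different element for each block. Write $i\prec k$ if $i<k$ and both lie in the same enlarged block.

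For $i\in\mathbf q$, let $c_i\in A_n$ send $x_k$ to $x_ix_kx_i^{-1}$ when $i\prec k$, and fix the other generators. These automorphisms commute. This is clear for different blocks. If $i\prec i'$, then $c_{i'}$ fixes $x_i$ and is supported on the free factor $\langle x_k\mid i\prec k\rangle$, on which $c_i$ is conjugation by $x_i$.

Pull back along the resulting homomorphism $\Z^q\to A_n$. The group $\Z^q$ acts trivially on $V_n$, and $H^*(\Z^q;\kk)=\Lambda(z_1,\dots,z_q)$. By \eqref{tau}, $\tau(c_i)e_k=\theta_2(c_ix_k)$, so the pulled-back classes are
$$h_1(e_k)=\sum_{i\,:\,i\prec k}z_i\,(e_i\otimes e_k-e_k\otimes e_i),\qquad
\bar h_1=-\sum_{i\in\mathbf q}d_iz_i\,e_i,$$
where $d_i=\#\{k\mid i\prec k\}\geq1$. In particular, for $i<k$, the composite $(e_i^*\otimes e_k^*)h_1$ is $z_ie_k^*$ if $i\prec k$ and zero otherwise. By induction, for $i_1<\dots<i_r$ in $\mathbf q$,
$$(e^*_{i_1}\otimes\dots\otimes e^*_{i_r})\,h_1^{(r)}=
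\begin{cases}\pm z_{i_1}\cdots z_{i_{r-1}}\,e^*_{i_r}&\text{if $i_1,\dots,i_r$ lie in one block of $\pi$,}\\0&\text{otherwise.}\end{cases}$$
Hence $(e_1^*\otimes\dots\otimes e_q^*)h_P$ vanishes unless $P$ refines $\pi$. When $P$ refines $\pi$, it is a non-zero multiple of
\begin{equation}\label{value}
\Big(\prod_{i\in\mathbf q\setminus\{k_1,\dots,k_l\}}z_i\Big)\,e^*_{k_1}\otimes\dots\otimes e^*_{k_l},\qquad k_s=\max B_s.
\end{equation}
Now apply $e_1^*\otimes\dots\otimes e_q^*$ to the relation. By the choice of $\pi$, only terms with underlying partition $\pi$ remain. They have distinct sequences $(k_1,\dots,k_l)$, so their values \eqref{value} are linearly independent. This is a contradiction.
\end{proof}

\part{Functor cohomology in $\F(\gr;\kk)$}

\section{The PROP $\E^0$}

Let $\D$ be the derived category of $\F(\gr;\kk)$, with the pointwise tensor product. Write $[M,N]$ for the graded space with $[M,N]^d=\Hom_\D(M,N[d])$. The spaces
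$$\E^0(q,l)=[\abe^{\otimes l},\abe^{\otimes q}]=\Ext^*_{\F(\gr;\kk)}(\abe^{\otimes l},\abe^{\otimes q})$$
form a PROP under composition and tensor product.

Evaluation on $\Z^{*n}$ is exact and symmetric monoidal. It therefore induces a symmetric monoidal functor $\rho_n$ from $\D$ to the derived category of $\kk A_n$-modules. Let $\mu\in\E^0(2,1)$ be the class of the extension \eqref{Passi}, with the sign convention for which $\rho_n(\mu)=h_1$.

\begin{prop}\label{E0}
The class $\mu$ satisfies \eqref{R}. The monomials $\mu_P$, where $P\in\Pi(q,l)$ has no unlabelled block, form a basis of $\E^0(q,l)$.
\end{prop}

\begin{proof}
Let $C^l$ be the complex of functors sending $G$ to the bar complex of $G^l$ with trivial coefficients $\kk$. We compute $[C^l,\abe^{\otimes q}]$ in two ways.

\emph{First computation.} The $r$-th term of $C^l$ is $G\mapsto\kk[\Hom(\Z^{*lr},G)]$, which is projective by the Yoneda lemma. So, for a functor $M$, the space $[C^l,M]$ is the cohomology of the complex of natural cochains $(G^l)^r\to M(G)$. This is the complex of the cosimplicial vector space $M^\bullet:r\mapsto M(\Z^{*lr})$, whose structure maps are induced by homomorphisms of free groups. In particular $(M\otimes N)^\bullet$ is the degreewise tensor product of $M^\bullet$ and $N^\bullet$.

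The usual diagonal $\Delta:C^l\to C^l\otimes C^l$ defines a cup product $v\cup w=(v\otimes w)\Delta$. It is associative, and graded commutative up to the exchange of coefficients. On cochains it is the Alexander--Whitney map from the tensor product of the complexes of $M^\bullet$ and $N^\bullet$ to the complex of their degreewise tensor product. The Eilenberg--Zilber theorem, in its cosimplicial form \cite[Section 8.5]{Wei}, says that this map is a quasi-isomorphism. Therefore
$$\cup:[C^l,M]\otimes[C^l,N]\xrightarrow{\ \simeq\ }[C^l,M\otimes N].$$

We have $[C^l,\kk]=\kk$, since $\kk^\bullet$ is constant. A natural cochain $(G^l)^r\to\abe(G)$ is a linear combination of the classes of its $lr$ entries. If it is normalized, that is, zero whenever one of its $r$ arguments is $1$, then it vanishes unless $r=1$. So $[C^l,\abe]$ has a basis consisting of the $1$-cocycles $u_s(g_1,\dots,g_l)=[g_s]$, $s\in\mathbf l$. Consequently $[C^l,\abe^{\otimes q}]$ has the basis
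\begin{equation}\label{basis}
u_{f(1)}\cup\dots\cup u_{f(q)},\qquad f:\mathbf q\to\mathbf l.
\end{equation}

\emph{Second computation.} For $S\subset\mathbf l$, let $u_S$ be the cup product of the $u_s$, $s\in S$, in increasing order. The homology of a free group $G$ is $\kk$ in degree $0$, $\abe(G)$ in degree $1$, and zero above. By the K\"unneth theorem, the $u_S$ thus define a quasi-isomorphism $C^l\to\bigoplus_S\abe^{\otimes|S|}[|S|]$. This gives an isomorphism
\begin{equation}\label{Kunneth}
\bigoplus_{S\subset\mathbf l}\E^0(q,|S|)\xrightarrow{\ \simeq\ }[C^l,\abe^{\otimes q}],\qquad(y_S)\mapsto\sum_Sy_Su_S.
\end{equation}

\emph{Comparison.} Up to sign, composition with $\mu$ is the connecting homomorphism of \eqref{Passi}. The cocycle $g\mapsto[g]$ lifts to $g\mapsto g-1$, whose coboundary is
$$(g'-1)-(gg'-1)+(g-1)=-(g-1)(g'-1).$$
Hence $\mu u_s=\epsilon\,u_s\cup u_s$ for a fixed sign $\epsilon$. For $l=1$ and $u=u_1$ we obtain
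$$\sigma\mu u=-\mu u,\qquad(\mu\otimes1)\mu u=u\cup u\cup u=-(1\otimes\mu)\mu u,$$
where the last sign comes from moving $\mu$ past $u$. As \eqref{Kunneth} is injective, $\mu$ satisfies \eqref{R}.

By induction, $\mu^{(r)}u_s=\pm u_s^{\cup r}$. A map $f:\mathbf q\to\mathbf l$ amounts to its image $S$ together with its partition into fibres, which is an element $P\in\Pi(q,|S|)$ without unlabelled blocks. By graded commutativity,
$$\mu_P\,u_S=\pm\,u_{f(1)}\cup\dots\cup u_{f(q)}.$$
Thus \eqref{Kunneth} carries the monomials of the various summands bijectively, up to signs, to the basis \eqref{basis}. In particular, those with $S=\mathbf l$ form a basis of $\E^0(q,l)$.
\end{proof}

\section{The PROP $\E$}

Let $L_j$ be the direct summand of $\mathfrak S_j$-invariants in $(\abe[1])^{\otimes j}$. Antisymmetrization identifies it with $(\Lambda^j\abe)[j]$, and identifies the inclusions $\delta:L_{i+j}\to L_i\otimes L_j$ with the coproduct of the exterior algebra. With the shifts absorbed into the $L_j$, the definition in \cite[Section 10]{KV} reads as follows.

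\begin{defn}\label{defE}
We set $\E(q,l)=\bigoplus_{j}[\abe^{\otimes l}\otimes L_j,\abe^{\otimes q}]$. For $y\in[\abe^{\otimes l}\otimes L_j,\abe^{\otimes q}]$ and $y'\in[\abe^{\otimes l'}\otimes L_{j'},\abe^{\otimes q'}]$, the vertical composite (when $q'=l$) and the horizontal composite are the following morphisms of $\D$, respectively:
$$y\circ(y'\otimes\mathrm{id}_{L_j})\circ(\mathrm{id}\otimes\delta),\qquad(y\otimes y')\circ T\circ(\mathrm{id}\otimes\delta).$$
Here $T$ exchanges $\abe^{\otimes l'}$ and $L_j$.
\end{defn}

The summands with $j=0$ form the subPROP $\E^0$. Let $\bar\mu\in\E(1,0)$ be the canonical isomorphism $L_1=\abe[1]\to\abe$ of degree one.

\begin{prop}\label{span}
The monomials $\mu_P$ in $\mu$ and $\bar\mu$, for $P\in\Pi(q,l)$, span $\E(q,l)$.
\end{prop}

\begin{proof}
The horizontal power $\bar\mu^{\otimes j}:L_j\to\abe^{\otimes j}$ is the inclusion of a direct summand followed by an isomorphism of degree $j$. Hence $y\mapsto y(1^{\otimes l}\otimes\bar\mu^{\otimes j})$ maps $\E^0(q,l+j)$ onto the $j$-th summand of $\E(q,l)$. On the basis of Proposition \ref{E0} this map forgets the last $j$ labels, up to sign.
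\end{proof}

\part{The morphism of wheeled PROPs $\phi:\E\to\Hst$}

\section{The main theorem}

View $\bar h_1$ as the morphism of degree zero
$$\omega=\rho_n(\bar\mu)^{-1}\circ\bar h_1:\kk\to V_n[1]$$
in the derived category of $\kk A_n$-modules. Its power $\omega^{\otimes j}$ is $\mathfrak S_j$-invariant, so it factors uniquely through a morphism $\omega_j:\kk\to\rho_n(L_j)$. Define
\begin{equation}\label{phi}
\phi_n(y)=\rho_n(y)\circ(\mathrm{id}\otimes\omega_j)\in\Hst_n(q,l)\qquad\text{for }y\in[\abe^{\otimes l}\otimes L_j,\abe^{\otimes q}].
\end{equation}

\begin{thm}\label{main}
Let $t\in\kk$.
\begin{enumerate}
\item The maps $\phi_n$ define a morphism of PROPs $\phi:\E\to\Hst$, with $\phi(\mu)=h_1$ and $\phi(\bar\mu)=\bar h_1$.
\item This morphism is injective and its image is $\K$.
\item The PROP $\E$ has a unique wheeled structure of dimension $t$ such that $\xi^1_1(\mu)=\bar\mu$. For this structure $\phi$ is a morphism of wheeled PROPs, and $\U_t\simeq\E\simeq\K$ as wheeled PROPs.
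\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $\omega^{\otimes(i+j)}=\omega^{\otimes i}\otimes\omega^{\otimes j}$, we have $\rho_n(\delta)\circ\omega_{i+j}=\omega_i\otimes\omega_j$. The $\omega_j$ have degree zero, so moving them creates no sign. Thus $\phi_n$ sends the two composites of Definition \ref{defE} to
\begin{align*}
\rho_n(y)\circ(\rho_n(y')\otimes\mathrm{id})\circ(\mathrm{id}\otimes\omega_{j'}\otimes\omega_j)&=\phi_n(y)\,\phi_n(y'),\\
(\rho_n(y)\otimes\rho_n(y'))\circ(\mathrm{id}\otimes\omega_j\otimes\mathrm{id}\otimes\omega_{j'})&=\phi_n(y)\otimes\phi_n(y').
\end{align*}
It also preserves identities and permutations, so it is a morphism of PROPs. By construction it sends $\mu$ to $h_1$ and $\bar\mu$ to $\bar h_1$, and hence $\mu_P$ to $h_P$. The $h_P$ lie in $\Hst$, so $\phi=(\phi_n)$ takes values in $\Hst$ by Proposition \ref{span}.

(2) The $\mu_P$ span $\E$, and their images are linearly independent by Proposition \ref{independent}. So they form a basis and $\phi$ is injective. The class $h_1=\phi(\mu)$ satisfies \eqref{R} because $\mu$ does. There is therefore a morphism of wheeled PROPs $\U_t\to\Hst$ with $m\mapsto h_1$, and its image is $\K$. By Lemma \ref{U}, $\K$ is spanned by the $h_P$. Thus $\K=\phi(\E)$.

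(3) Transport the contractions of $\K$ to $\E$ along $\phi$. This gives a wheeled structure of dimension $t$ which is preserved by $\phi$ and satisfies $\xi^1_1(\mu)=\bar\mu$. Conversely, any wheeled structure of dimension $t$ with $\xi^1_1(\mu)=\bar\mu$ yields a morphism of wheeled PROPs $\U_t\to\E$ with $m_P\mapsto\mu_P$. This map sends a spanning family to a basis, so it is bijective, and it does not depend on the chosen structure. The structure is therefore unique.
\end{proof}

\begin{rem}
We compare conventions with \cite{KV}. The generators of $\E$ used there are given by the cocycles $u\cup u$ and $u$, so they agree with $\mu$ and $\bar\mu$ up to sign. These signs are immaterial: multiplying $\Ext^d(\abe^{\otimes l}\otimes\Lambda^j\abe,\abe^{\otimes q})$ by $(-1)^d$, or by $(-1)^j$, is an automorphism of the PROP $\E$ which changes the sign of exactly one generator. In \cite{KV} the first generator contracts to the second up to sign, and the identity contracts to zero. By uniqueness, the case $t=0$ of Theorem \ref{main} gives the wheeled PROP $\E$ and the morphism $\phi$ of that paper.

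The proof of Lemma \ref{U} shows that $t$ enters $\xi^i_k(h_P)$ only when $B_k=\{i\}$. Every other contraction of a monomial is the ordinary partial trace in each rank. If one prefers ordinary traces throughout in a fixed rank $n$, then the case $t=n$ shows that $\phi_n:\E\to\Hst_n$ is a morphism of wheeled PROPs, even outside the stable range.
\end{rem}

\begin{rem}
For $\kk=\Q$, Lindell \cite[Theorem A]{Lin} proved that $\Hst(q,l)$ is concentrated in degree $q-l$, where it has dimension $|\Pi(q,l)|$. As he observes, this and the injectivity of $\phi$ imply that $\phi$ is an isomorphism, as conjectured in \cite{KV} following Djament. His theorem is not used above.
\end{rem}

\end{document}
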